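# Moser's inequality with a potential: admissible potentials, convex domains, and the sharp Leray–Trudinger constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Moser's inequality in dimension $n\ge2$ when the Dirichlet energy is replaced by $\int|\nabla u|^n-\int V|u|^n$ with $V\ge0$. Without any symmetry assumption, we characterize the potentials for which Moser's exponent survives, locally or uniformly up to the boundary. We prove the sharp Hardy–Moser–Trudinger inequality on every convex or mean convex domain, which is the higher-dimensional Wang–Ye conjecture proposed by Nguyen, and we show that it has extremals. Finally, we find the best exponent for the Leray potential, endpoint included, in every dimension and for every positive coefficient up to the critical one.

## 1. Introduction

Let $n\ge2$ and put
$$n'=\frac n{n-1},\qquad a=\frac{n-1}n,\qquad \omega=|\mathbb S^{n-1}|,\qquad \alpha_n=n\,\omega^{1/(n-1)}.$$
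For a domain $\Omega\subset\mathbb R^n$ and $0\le V\in L^1_{\rm loc}(\Omega)$, let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and
$$Q(u)=\int_\Omega|\nabla u|^n\,dx-\int_\Omega V|u|^n\,dx .$$
Suprema in $u$ are taken over $C_c^\infty(\Omega)$. Moser [M] proved that
$$\sup_{Q(u)\le1}\int_\Omega e^{\alpha_n|u|^{n'}}dx<\infty \tag{1.1}$$
when $V=0$ and $|\Omega|<\infty$, and that $\alpha_n$ cannot be increased. We ask for which $V$ this remains true, and what replaces it when it fails.

### Previous results

**General potentials.** After the work of Adimurthi and Druet [AD], Tintarev [T] studied radial potentials on the disc that satisfy a monotonicity condition, and potentials reducible to these by rearrangement. He asked whether monotonicity can be relaxed, and whether (1.1) holds for every weakly coercive form with potential in the local Kato class.

**The Hardy potential.** Let
$$H(u)=\int_\Omega|\nabla u|^n\,dx-a^n\int_\Omega\frac{|u|^n}{d^n}\,dx .$$
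Wang and Ye [WY] proved (1.1), with extremals, for $V=(1-|x|^2)^{-2}$ on the disc. They conjectured (1.1) for $H$ on convex planar domains, and Lu and Yang [LY] proved this using the Riemann mapping theorem. Nguyen [N] treated the ball for $n\ge3$. He proposed the inequality for all convex domains, with a weight $|x|^{-\beta}$, and left open the existence of extremals for $n\geq 3$.

**The Leray potential.** For $0\in\Omega\subset B_1$ and $0<\lambda\le a^n$, let
$$L_\lambda(u)=\int_\Omega|\nabla u|^n\,dx-\lambda\int_\Omega\frac{|u|^n}{|x|^n\log^n(1/|x|)}\,dx .$$
For $n=2$ and $\lambda<1/4$, Chen, Du and Zhou [CDZ] found the best exponent $4\pi\sqrt{1-4\lambda}$ for radial functions on $B_1$ and for all functions on $B_{1/e}$.

For $\lambda=a^n$, a weight is needed in the exponent. After [PS] and [MT], Di Blasio, Pisante and Psaradakis [DPP] found the optimal weight, with an unspecified constant. The sharp form of their inequality is stated as an open question by Adimurthi, Ghosh and Mallick [AGM], whose results give it for radial functions when $n=2$.

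### New results

Call $Q$ *subcritical* if $\int_F|u|^n\le C_FQ(u)$ for every compact $F\subset\Omega$. Write $\langle f\rangle_B$ for the mean of $f$ over $B$. For a ball $B\Subset\Omega$ of radius $r$, define the scale-invariant quantities
$$A(B)=\sup_{Q(u)\le1}\langle|u|^n\rangle_B,\qquad M(B)=\sup_{Q(u)\le1}\big\langle e^{\alpha_n|u|^{n'}}\big\rangle_B,$$
$$K(B)=\sup_{x\in B}\int_B\Big(\log\frac{6r}{|x-y|}\Big)^nV(y)\,dy .$$
If $\Omega\ne\mathbb R^n$, let $B^x=B(x,d(x)/4)$.

**Theorem 1.** *Let $0\le V\in L^1_{\rm loc}(\Omega)$ and $Q\ge0$.*

*(a) We have $\sup_{Q(u)\le1}\int_Fe^{\alpha_n|u|^{n'}}<\infty$ for every compact $F\subset\Omega$ if and only if $Q$ is subcritical and*
$$\sup_{x\in F}\int_F\big|\log|x-y|\big|^n\,V(y)\,dy<\infty\quad\text{for every compact }F\subset\Omega. \tag{1.2}$$

*(b) Let $\Omega\neq\mathbb R^n$. Then $\sup_xM(B^x)<\infty$ if and only if $\sup_x[A(B^x)+K(B^x)]<\infty$. In that case, if $|\Omega|<\infty$ and $0\le\beta<n$, then*
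$$\sup_{Q(u)\le1}\int_\Omega e^{(1-\beta/n)\alpha_n|u|^{n'}}\frac{dx}{|x|^\beta}\le C|\Omega|^{1-\beta/n}, \tag{1.3}$$
*where $C$ depends only on $n$, $\beta$ and $\sup_x[A(B^x)+K(B^x)]$.*

*(c) Suppose that $|\Omega|<\infty$, that $-\Delta d\ge0$, and that $V\le a^nd^{-n}$ outside a compact subset of $\Omega$. Then (1.1) holds if and only if $Q$ is subcritical and (1.2) holds.*

The condition $-\Delta d\ge0$ is meant in the sense of distributions. It holds for all convex domains, and for mean convex $C^2$ domains [LLL].

In the plane, the Kato class involves the first power of the logarithm, while (1.2) involves the second. A small multiple of $|x|^{-2}\log^{-2-\varepsilon}(1/|x|)$, supported near $0$, is a Kato potential with subcritical form. It violates (1.2) if $0<\varepsilon\le1$. So Tintarev's Kato-class question has a negative answer. The radial theorem of [T], stated there for every $\varepsilon>0$, also needs a stronger hypothesis, such as $\varepsilon>1$. Both facts follow from the short computation in Lemma 2.3.

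**Theorem 2.** *Let $\Omega\ne\mathbb R^n$ satisfy $-\Delta d\ge0$.*

*(a) With $\Phi(s)=\sum_{j\ge n}s^j/j!$,*
$$\sup_{H(u)\le1}\int_\Omega\Phi\big(\alpha_n|u|^{n'}\big)\frac{dx}{d^n}\le C(n).$$

*(b) If $|\Omega|<\infty$, then (1.3) holds for $Q=H$ with $C=C(n,\beta)$.*

*(c) If $|\Omega|<\infty$, every maximizing sequence for*
$$S=\sup_{H(u)\le1}\int_\Omega e^{\alpha_n|u|^{n'}}dx$$
*has a subsequence converging weakly in $W^{1,n}_{\rm loc}(\Omega)$ to a function $u$ with $\int_\Omega e^{\alpha_n|u|^{n'}}=S$.*

Part (b) proves Nguyen's conjecture. Part (c) says that $S$ is attained on the $L^n_{\rm loc}$-closure of $\{H\le1\}$. For $n=2$ this closure is the unit ball of the usual Hilbert completion.

**Theorem 3.** *Let $0\in\Omega$.*

*(a) Let $\Omega\subset B_1$ and $0<\lambda<a^n$. Let $0<\gamma_-<a<\gamma_+<1$ be the roots of $(n-1)\gamma^{n-1}(1-\gamma)=\lambda$. Then*
$$\sup_{L_\lambda(u)\le1}\int_\Omega e^{\alpha|u|^{n'}}dx<\infty\iff\alpha\le\alpha_n\big(\gamma_+^{n-1}-\gamma_-^{n-1}\big)^{1/(n-1)}.$$

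*(b) Let $\Omega\subset B_{1/e}$ and $\lambda=a^n$. Then*
$$\sup_{L_\lambda(u)\le1}\int_\Omega\exp\bigg(\frac{\alpha|u|^{n'}}{\big(1+\log\log\frac1{|x|}\big)^{1/(n-1)}}\bigg)dx<\infty\iff\alpha\le\alpha_n^*:=(n-1)(2\omega)^{1/(n-1)}.$$

After scaling $\sup_\Omega|x|$ to $1/e$, part (b) is exactly the sharp form of the inequality of [DPP]. Since $(\alpha_n^*/\alpha_n)^{n-1}=2a^{n-1}$, we have $\alpha_2^*=4\pi$, but $\alpha_n^*<\alpha_n$ for $n\ge3$.

The main new tool is the truncation principle of Proposition 2.1. Cutting at a level in place of rearranging is an idea of Lam and Lu [LL]. Here we first pass to a superharmonic majorant and then choose the level according to the function. The integrations by parts in Sections 3 and 5 are in the spirit of [BFT, FMT]. Section 4 follows the strategy of Carleson–Chang and Flucher [CC, F], with capacitary potentials in place of Green functions.

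### Conventions and quoted results

We write $u\wedge t=\min(u,t)$. Let $\mathcal D$ be the set of bounded $W^{1,n}$ functions with compact support in $\Omega$. By mollification, our integral inequalities extend from $C_c^\infty(\Omega)$ to $\mathcal D$. Note that $Q(|u|)=Q(u)$.

For $x,y\ge0$, $0<\theta<1$ and $q>0$, convexity gives
$$(x+y)^{n'}\le(1-\theta)^{-\frac1{n-1}}x^{n'}+\theta^{-\frac1{n-1}}y^{n'}, \tag{1.4}$$
$$x^{n'}q^{-\frac1{n-1}}\ge\frac{nx-q}{n-1}. \tag{1.5}$$

Besides standard Sobolev theory and the obstacle problem [HKM, Chapter 3], we use three results.

**(M)** [M, AS] If $w\in W^{1,n}_0(G)$, $\|\nabla w\|_n\le1$ and $0\le\beta<n$, then
$$\int_Ge^{(1-\beta/n)\alpha_n|w|^{n'}}|x|^{-\beta}dx\le C(n,\beta)|G|^{1-\beta/n}.$$

**(KM)** [KM, Theorem 1.6] If $h\ge0$ is $n$-superharmonic in $B(x,3)$ and $\mu=-\Delta_nh$, then
$$h(x)\le C\inf_{B(x,1)}h+C\int_0^2\mu(B(x,s))^{1/(n-1)}\frac{ds}s .$$

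**(CC)** [CC] Let $D$ be a ball centred at $0$. Let $v_j\in W_0^{1,n}(D)$ be radial and nonincreasing, with $\|\nabla v_j\|_n\le1$ and $\int_{|x|>r}|\nabla v_j|^n\to0$ for every $r>0$. Then
$$\limsup_j\int_De^{\alpha_nv_j^{n'}}\le|D|(1+e^{h_n}),\qquad h_n=1+\tfrac12+\dots+\tfrac1{n-1}.$$

## 2. The truncation principle

Throughout this section $Q\ge0$.

**Proposition 2.1.** *Let $3B\Subset\Omega$ and $A(3B)+K(3B)\le K_0$. There is $c=c(n,K_0)>0$ with the following property. For every $u\in C_c^\infty(\Omega)$ there are $t\ge0$ and $0\le w\in W^{1,n}_0(2B)$ such that*
$$|u|\le t+w\ \text{ on }B,\qquad \int|\nabla w|^n+c\,t^n\le Q(u).$$

*Proof.* By scaling, assume $B=B_1$. Put $\ell(s)=\log(18/s)$.

**Step 1: coercivity.** We claim that
$$\|u\|^n_{W^{1,n}(B_2)}+\int_{B_2}V|u|^n\le C_1Q(u)\qquad(u\in\mathcal D), \tag{2.1}$$
with $C_1=C_1(n,K_0)$.

Let $x_0\in B_2$, $r<1$ and $f\in W_0^{1,n}(B(x_0,r))$. Apply Hölder's inequality to $|f(x)|\le C\int|\nabla f(y)||x-y|^{1-n}dy$, using
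$$\int_{|z|<2r}|z|^{-n}\ell(|z|)^{-n'}dz=C\ell(2r)^{-1/(n-1)}.$$
This gives $|f(x)|^n\le C\ell(2r)^{-1}\int|\nabla f(y)|^n\ell(|x-y|)^ndy$. Hence
$$\int V|f|^n\le\frac{CK_0}{\ell(2r)}\int|\nabla f|^n. \tag{2.2}$$

Take $\eta\in C_c^\infty(B(x_0,r))$ with $0\le\eta\le1$ and $\eta=1$ on $B(x_0,r/2)$. Put $\chi=1-\eta^n$. Where $\eta>0$, the vector $\nabla(\chi u)=\chi\nabla u+\eta^n(-nu\nabla\eta/\eta)$ is a convex combination. Therefore
$$|\nabla(\chi u)|^n\le\chi|\nabla u|^n+n^n|u\nabla\eta|^n .$$
Since $1-\chi^n\le n\eta^n$, the inequality $Q(\chi u)\ge0$ yields
$$\int\eta^n|\nabla u|^n\le Q(u)+n^n\int|u\nabla\eta|^n+n\int V|\eta u|^n .$$
Fix $r=r(n,K_0)$ small and use (2.2) to absorb the last term. As $\int_{B_3}|u|^n\le CQ(u)$, we get
$$\int\eta^n|\nabla u|^n+\int V|\eta u|^n\le CQ(u).$$
A covering of $B_2$ proves (2.1).

**Step 2: a superharmonic majorant.** In $B_3$, replace $|u|$ by the minimizer of $\int_{B_3}|\nabla v|^n$ among $v\ge|u|$ with $v-|u|\in W_0^{1,n}(B_3)$. The new function belongs to $\mathcal D$ and is continuous and $n$-superharmonic in $B_3$. Because $V\ge0$, the value of $Q$ has not increased.

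It suffices to treat this function, which we again call $u$. By the minimum principle we may assume $u>0$ in $B_3$, since otherwise $t=0$, $w=0$ works. Let $\mu=-\Delta_nu\ge0$ in $B_3$.

**Step 3: the level.** Let $\delta>0$ be a small constant, fixed in Step 5. The function $N(t)=\|u\wedge t\|^n_{W^{1,n}(B_2)}$ is continuous. The ratio $N(t)/t^n$ equals $|B_2|$ for small $t$ and tends to $0$ as $t\to\infty$. Choose $t>0$ with
$$N(t)=\delta t^n .$$
By Fubini's theorem, some $\rho\in(1,2)$ satisfies $\|u\wedge t\|^n_{W^{1,n}(\partial B_\rho)}\le2\delta t^n$. The sphere has dimension $n-1<n$, so Morrey's inequality gives $u<t/4$ on $\partial B_\rho$ if $\delta$ is small.

Put $z=(u-t/2)_+\mathbf 1_{B_\rho}$. Let $\mu_1$ be the restriction of $\mu$ to $\{z>0\}$, and let $m$ be its mass. Testing $-\Delta_nu=\mu$ with $\big((u-t/4)_+\wedge(t/4)\big)\mathbf 1_{B_\rho}$ gives $mt/4\le N(t)$. Thus
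$$m\le4\delta t^{n-1}. \tag{2.3}$$

**Step 4: the potential energy of $z$.** We claim that
$$\int Vz^n\le CK_0\,m^{n'}. \tag{2.4}$$
Since $\mu_1\le\mu$ and $\mu_1$ has compact support in $B_2$, it lies in the dual of $W_0^{1,n}(B_5)$. Let $0\le h\in W_0^{1,n}(B_5)$ solve $-\Delta_nh=\mu_1$.

The function $\varphi=(z-h)_+$ vanishes quasi-everywhere outside $\{z>0\}$. Hence
$$\int\big(|\nabla z|^{n-2}\nabla z-|\nabla h|^{n-2}\nabla h\big)\cdot\nabla\varphi=\int\varphi\,d\mu-\int\varphi\,d\mu_1=0,$$
and so $z\le h$. In particular we may assume $m>0$.

Fix $x\in B_2$ and let $k=\inf_{B(x,1)}h$. Poincaré's inequality gives $ck^n\le\int|\nabla(h\wedge k)|^n\le km$, so $k\le Cm^{1/(n-1)}$. Put
$$I(x)=\int\ell(|x-y|)^n\,d\mu_1(y)\ge m .$$
Then $\mu_1(B(x,s))\le\min\{m,I(x)\ell(s)^{-n}\}$. By (KM),
$$h(x)\le Cm^{\frac1{n-1}}+C\int_0^\infty\min\{m,I(x)l^{-n}\}^{\frac1{n-1}}dl\le Cm^{\frac1{n-1}}\big(I(x)/m\big)^{1/n}.$$
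Thus $z^n\le Cm^{1/(n-1)}I$. Fubini's theorem gives $\int_{B_2}VI\le K_0m$, which proves (2.4).

**Step 5: splitting the energy.** Let $w=(u-t)_+\mathbf 1_{B_\rho}\in W_0^{1,n}(B_2)$ and $\tilde u=u-w\in\mathcal D$. Then $u\le t+w$ on $B_1$, and
$$Q(u)=Q(\tilde u)+\int|\nabla w|^n-\int_{B_\rho}V(u^n-t^n)_+ .$$
Since $\tilde u\wedge t=u\wedge t$, (2.1) gives $Q(\tilde u)\ge\delta t^n/C_1$. On $B_\rho\cap\{u>t\}$ we have $u\le2z$. So (2.3) and (2.4) give
$$Q(u)\ge\int|\nabla w|^n+\big(C_1^{-1}\delta-CK_0\,\delta^{n'}\big)t^n .$$
As $n'>1$, the bracket is positive for small $\delta=\delta(n,K_0)$. ∎

**Corollary 2.2.** *Under the same assumptions, if $Q(u)\le1$ and $0\le\beta<n$, then*
$$\int_Be^{(1-\beta/n)\alpha_n|u|^{n'}}|x|^{-\beta}dx\le C(n,\beta,K_0)\int_B|x|^{-\beta}dx .$$

*Proof.* Use (1.4) with $\theta=\|\nabla w\|_n^n\le1-ct^n$. This gives $|u|^{n'}\le c^{-1/(n-1)}+\hat w^{n'}$ on $B$, where $\hat w=w/\|\nabla w\|_n$. The same bound holds if $t=0$, and it holds with $\hat w=0$ if $w=0$.

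Write $B=B(x_0,r)$. If $|x_0|\ge4r$, the weight is comparable to a constant on $B$, and we apply (M) with $\beta=0$. Otherwise (M) on $2B$ gives the bound $Cr^{n-\beta}\le C\int_B|x|^{-\beta}$. ∎

**Lemma 2.3.** *If $3B\Subset\Omega$, then $A(B)+K(B)\le C(n)M(3B)$.*

*Proof.* Assume $B=B_1$ and $M(B_3)<\infty$. The bound on $A(B)$ is clear. For $x\in B_1$ and $T>0$, let
$$u_T(y)=T\wedge\log_+\frac2{|y-x|},\qquad I_T=\int Vu_T^n .$$
Then $Q(u_T)=\omega T-I_T$, and this is positive because $M(B_3)<\infty$. Integrate over $B(x,2e^{-T})$, where $u_T=T$:
$$M(B_3)\ge\Big(\frac23\Big)^n\exp\Big(nT\Big(1-\frac{I_T}{\omega T}\Big)^{-\frac1{n-1}}-nT\Big)\ge\Big(\frac23\Big)^ne^{n'I_T/\omega}.$$
Letting $T\to\infty$ gives $\int V(y)\log_+^n(2/|y-x|)\,dy\le CM(B_3)$. The case $x=0$ also bounds $\int_{B_1}V$. Together these bound $K(B_1)$. ∎

**Proof of Theorem 1(a) and (b).** Part (a) follows from Corollary 2.2 and Lemma 2.3 by covering compact sets with small balls.

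For (b), note that $d(x)/4\le d(y)\le7d(x)/4$ for $y\in3B^x$. So $3B^x$ is covered by $C(n)$ balls $B^y$ of comparable radius. This bounds $A(3B^x)$, $M(3B^x)$ and $\int_{3B^x}V$ by multiples of $\sup_yA(B^y)$, $\sup_yM(B^y)$ and $\sup_yK(B^y)$, respectively.

It also bounds $K(3B^x)$, because the logarithm with pole $y\in3B^x$ is bounded on $3B^x\setminus B^y$. The equivalence now follows from Corollary 2.2 and Lemma 2.3.

Finally, fix a Whitney cover of $\Omega$ by balls $B_i=B^{x_i}$ with overlap at most $C(n)$. Sum Corollary 2.2 over this cover and use $\int_\Omega|x|^{-\beta}\le C|\Omega|^{1-\beta/n}$. This gives (1.3). ∎

## 3. The inequality on convex and mean convex domains

Let $\sigma=-\Delta d$, a nonnegative Radon measure in $\Omega$. For $B=B^x$ put
$$\mathcal E_B=\int_B|\nabla u|^n+\langle|u|^n\rangle_B .$$

**Lemma 3.1.** *We have $H\ge0$. If $H(u)\le1$, then*
$$\sup_x\mathcal E_{B^x}+\sum_i\mathcal E_{B_i}^{1+1/n}\le C(n).$$

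*Proof.* We may assume that $u\ge0$ is Lipschitz, compactly supported and not identically zero. Put $X=au\nabla d/d$ and $Z=\nabla u-X$. Then
$$|X+Z|^n\ge|X|^n+n|X|^{n-2}X\cdot Z+c|Z|^n,$$
and the middle term equals $a^{n-1}\nabla d\cdot\nabla(u^nd^{1-n})$. Hence
$$H(u)\ge c\int|Z|^n+a^{n-1}\int u^nd^{1-n}\,d\sigma\ge0. \tag{3.1}$$

Assume now that $H(u)\le1$. Let $v=ud^{-a}$, so that $\nabla v=d^{-a}Z$. For $B=B^x$ put
$$b_B=d(x)^a\langle v\rangle_B,\qquad f_B=d(x)^a(v-\langle v\rangle_B),\qquad\zeta_B=\int_B|Z|^n .$$
The definitions and Poincaré's inequality give
$$\tfrac34(b_B+f_B)\le u\le\tfrac54(b_B+f_B)\ \text{ on }B,\qquad\langle|f_B|^n\rangle_B\le C\zeta_B. \tag{3.2}$$

Let $b=\sup_xb_{B^x}\in(0,\infty)$ and $\Lambda=3b$. On $B\cap\{u\ge\Lambda\}$ we have $f_B\ge b$. Summing over the cover, we obtain
$$\int_{\{u\ge\Lambda\}}d^{-n}\le Cb^{-n}\sum_i\zeta_{B_i}\le C\Lambda^{-n}. \tag{3.3}$$

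Put $J=\int(u\wedge\Lambda)^{n+1}d^{-n}$ and $\psi=(u\wedge\Lambda)^{n+1}d^{1-n}$. Expand the identity $\int\psi\,d\sigma=\int\nabla d\cdot\nabla\psi$, using $(n+1)a-(n-1)=a$. The result is
$$aJ=\int\psi\,d\sigma+(n+1)a\Lambda^{n+1}\int_{\{u\ge\Lambda\}}d^{-n}-(n+1)\int_{\{u<\Lambda\}}u^nd^{1-n}\nabla d\cdot Z .$$
The first two terms are at most $C\Lambda$, by (3.1) and (3.3). Since $nn'=n+1+\frac1{n-1}$, Hölder's inequality bounds the third by $C\Lambda^{1/n}J^{1/n'}$. Therefore $J\le Cb$.

By (3.2) and Chebyshev's inequality, either $b_B^n\le C\zeta_B$, or $u\wedge\Lambda\ge3b_B/8$ on half of $B$. In both cases
$$b_B^{n+1}\le C\zeta_B^{1+1/n}+C\int_B(u\wedge\Lambda)^{n+1}d^{-n}.$$
Taking the supremum gives $b^{n+1}\le C+Cb$, so $b\le C$. Summing then gives $\sum_ib_{B_i}^{n+1}\le C$. Since $\mathcal E_B\le C(b_B^n+\zeta_B)$, the lemma follows. ∎

**Proof of Theorem 2(a) and (b).** Lemma 3.1 gives $A(B^x)\le C(n)$, and clearly $K(B^x)\le C(n)$. So Theorem 1(b) gives part (b), and its proof gives $M(B^x)\le C(n)$.

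By Trudinger's inequality in $W^{1,n}(B)$, there is $\varepsilon_0(n)>0$ such that $\langle e^{\alpha_n|u|^{n'}}\rangle_B\le C$ whenever $\mathcal E_B\le\varepsilon_0$. If $0<\mathcal E_B\le\varepsilon_0$, apply this to $(\varepsilon_0/\mathcal E_B)^{1/n}u$. Since $\Phi(\theta s)\le\theta^n\Phi(s)$ for $\theta\le1$, we get
$$\big\langle\Phi(\alpha_n|u|^{n'})\big\rangle_B\le C\mathcal E_B^{n'}\le C\mathcal E_B^{1+1/n}.$$
If $\mathcal E_B>\varepsilon_0$, the bound by $C\mathcal E_B^{1+1/n}$ follows from $M(B)\le C$. Summing over the cover and using Lemma 3.1 proves (a). ∎

**Proof of Theorem 1(c).** Necessity follows from part (a). For sufficiency, choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ wherever $V>a^nd^{-n}$. Applying (2.1) on a finite cover of $\operatorname{supp}\eta$ gives
$$H((1-\eta)u)\le Q((1-\eta)u)\le CQ(u).$$
By Lemma 3.1, $A(B^x)+K(B^x)$ is therefore bounded over the balls that miss $\operatorname{supp}\eta$. The remaining balls lie in a fixed compact subset of $\Omega$ and have radii bounded below, so the hypotheses give the bound for them. Now apply part (b). ∎

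## 4. Extremals: proof of Theorem 2(c)

In this section $\alpha=\alpha_n$, $d\nu=a^nd^{-n}dx$, and constants may depend on $\Omega$. Since $|\Omega|<\infty$, the function $d$ is bounded, so $|E|\le C\nu(E)$ for measurable $E$.

Let $\mathcal W$ be the set of nonnegative $W^{1,n}$ functions with compact support in $\Omega$. The results of Section 3 extend to $\mathcal W$ by density. By Theorem 2(a), for $g\in\mathcal W$,
$$H(g)\le q,\quad \tau^{n'}q^{-\frac1{n-1}}\ge s\ge1\quad\Longrightarrow\quad\nu\{g\ge\tau\}\le Ce^{-\alpha s}. \tag{4.1}$$
In particular, the following number is finite:
$$\Theta=\limsup_{s\to\infty}\,e^{\alpha s}\sup\big\{|\{g\ge s\}|:\ g\in\mathcal W,\ H(g)\le s\big\}.$$
Recall that for concentric balls $D'\subset D$, the $n$-capacity of $D'$ in $D$ is $\big(\alpha^{-1}\log(|D|/|D'|)\big)^{1-n}$.

**Lemma 4.1.** $S>|\Omega|+e^{h_n}\Theta$.

*Proof.* This is clear if $\Theta=0$. Otherwise fix $0<\Theta'<\Theta$. The constants below do not depend on $\Theta'$, $s$ or $T$.

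**Step 1: a capacitary potential.** There are arbitrarily large $s_0$, and $g_0\in\mathcal W$ with $H(g_0)\le s_0$, such that $E=\{g_0\ge s_0\}$ has measure at least $\Theta'e^{-\alpha s_0}$. Take an open set $\Omega'\Subset\Omega$ containing $\operatorname{supp}g_0$.

On $W_0^{1,n}(\Omega')$, the functional $H$ is coercive by Lemma 3.1 and weakly lower semicontinuous by Rellich's theorem. So it has a nonnegative minimizer among functions that are at least $s_0$ a.e. on $E$. The minimum lies in $(0,s_0]$.

Multiplying by a suitable constant $\ge1$, we obtain $s\ge s_0$ and a minimizer $g$ for the constraint $g\ge s$ on $E$, such that
$$H(g)=s,\qquad|E|\ge\Theta'e^{-\alpha s}.$$

For $0<\tau\le s$ and $|\varepsilon|<1$, the function $g+\varepsilon(g\wedge\tau-\tau g/s)$ satisfies the constraint. The first variation gives
$$\int_{\{g<\tau\}}|\nabla g|^n=\tau+\int g^{n-1}(g\wedge\tau)\,d\nu=\int_0^\tau(1+\rho(\tau'))\,d\tau', \tag{4.2}$$
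where $\rho(\tau)=\int_{\{g>\tau\}}g^{n-1}d\nu$. Consequently
$$H(g\wedge\tau)=\tau(1+\delta(\tau)),\qquad\delta(\tau):=\int(g^{n-1}-\tau^{n-1})_+\,d\nu\le\rho(\tau).$$
The function $\delta$ is continuous and nonincreasing.

**Step 2: level sets of $g$.** Suppose that $2\le\tau\le s$, and that either $\tau=s$ or $\delta(\tau)\le1$. For $\tau'\ge\tau$, apply (4.1) with $q=2\tau'$, to $g\wedge\tau'$ if $\tau'<s$ and to $g$ if $\tau'\ge s$. This gives
$$\nu\{g\ge\tau'\}\le Ce^{-\alpha\tau'/2}\ \ (\tau'\ge\tau),\qquad\text{hence}\qquad\delta(\tau)\le\rho(\tau)\le Ce^{-\alpha\tau/3}. \tag{4.3}$$
Fix $\tau_0\ge2$ at which the last bound is at most $1/2$, and assume $s>\tau_0$. By continuity of $\delta$, starting from $\tau=s$, (4.3) holds for every $\tau\in[\tau_0,s]$.

For $\tau_0\le\tau<s$, the function $(g\wedge s-\tau)_+$ equals $s-\tau$ on $E$. By (4.2) and (4.3), its Dirichlet energy is at most $s-\tau+Ce^{-\alpha\tau/3}$. Schwarz symmetrization, the capacity formula and (1.5) give
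$$\alpha^{-1}\log\frac{|\{g>\tau\}|}{|E|}\ge s-\tau-Ce^{-\alpha\tau/3}.$$
Therefore
$$|\{g>\tau\}|\ge\Theta'\exp\big(-\alpha\tau-Ce^{-\alpha\tau/3}\big)\qquad(\tau_0\le\tau<s). \tag{4.4}$$

**Step 3: a test function.** Let $T$ be large and choose $g$ with $s\ge2T$. Write $O_T$ for any quantity bounded in modulus by $Ce^{-cT}$. Put
$$k=\frac\alpha{n-1},\qquad p(\tau)=\frac1{1+e^{k(\tau-T)}},\qquad F(\tau)=T+\frac1k\log(1-p(\tau)).$$
Then $p'=-kp(1-p)$, $F'=p$ and $F(\tau)\le\tau$. Moreover
$$\int_0^\infty p=T+O_T,\qquad\int_0^\infty(p-p^n)=\frac1k\int_0^{p(0)}\frac{1-y^{n-1}}{1-y}\,dy=\frac{h_n}k+O_T .$$

Define a continuous function $f$ by $f(\tau)=\tau$ on $[0,T/2]$, $f'=p$ on $(T/2,s)$, and $f'=0$ on $(s,\infty)$. Let $u=f(g)$. Then $u\ge g\wedge(T/2)$ and $u\ge F(g\wedge s)$. By (4.2) and (4.3),
$$H(u)\le q:=H\big(g\wedge\tfrac T2\big)+\int_{T/2}^sp^n(1+\rho)=T-\frac{h_n}k+O_T .$$
By (1.5),
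$$\exp\big(\alpha u^{n'}q^{-\frac1{n-1}}\big)\ge e^{k(nu-q)}\ge e^{h_n+O_T}\,\Psi(g\wedge s),\qquad\Psi:=e^{\alpha T}(1-p)^n .$$

The function $\Psi$ is increasing and satisfies $\alpha e^{-\alpha\tau}\Psi=-(p^{n-1})'$. The layer-cake formula, (4.4) and an integration by parts give
$$\int_{\{g>T/2\}}\Psi(g\wedge s)\,dx\ge\Theta'(1+O_T)\int_{T/2}^s\alpha e^{-\alpha\tau}\Psi\,d\tau=\Theta'+O_T .$$

On $\{g\le T/2\}$ we have $u=g$. Use $e^y\ge1+y$, the bound $|\{g>T/2\}|=O_T$ from (4.3), and (4.4) at $\tau_0$. They give
$$\int_{\{g\le T/2\}}\exp\big(\alpha u^{n'}q^{-\frac1{n-1}}\big)\ge|\Omega|+c\,\Theta'T^{-\frac1{n-1}}+O_T .$$
Add the two contributions and let $\Theta'\uparrow\Theta$:
$$S\ge|\Omega|+e^{h_n}\Theta+c\,\Theta\,T^{-\frac1{n-1}}-Ce^{-cT}.$$
Taking $T$ large proves the lemma. ∎

**Proof of Theorem 2(c).** By Lemma 3.1, a maximizing sequence $u_j$ has a subsequence converging to some $u$, weakly in $W^{1,n}_{\rm loc}$ and a.e. Taking absolute values, we may assume $u_j\ge0$.

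Theorem 2(a) bounds $\int_{\{u_j>1\}}u_j^{2n}d\nu$. Splitting $H(u_j)$ at a level $t\ge1$ and using the Cauchy–Schwarz inequality gives
$$\|\nabla(u_j-t)_+\|_n^n\le1-H(u_j\wedge t)+C\,\nu\{u_j>t\}^{1/2}. \tag{4.5}$$

*Case $u\not\equiv0$.* Choose a ball $B^x$ on which $u\not\equiv0$. Lemma 3.1 gives
$$H(u_j\wedge t)\ge c\,\langle(u_j\wedge1)^n\rangle_{B^x}\ge c_0>0$$
for all $t\ge1$ and all large $j$. By (4.1), we can fix $t$ so that the right side of (4.5) is at most $1-c_0/2$. By (M) and (1.4), the functions $e^{\alpha u_j^{n'}}$ are then bounded in $L^r(\Omega)$ for some $r>1$. Hence $\int_\Omega e^{\alpha u^{n'}}=S$.

*Case $u\equiv0$.* We show that this is impossible. Choose $t_j\to\infty$ so slowly that $\int_\Omega e^{\alpha(u_j\wedge t_j)^{n'}}\to|\Omega|$. Define $s_j$ by $H(u_j\wedge t_j)=t_j^ns_j^{1-n}$. By (4.5) these energies are bounded, so $s_j/t_j\to\infty$.

The function $(s_j/t_j)(u_j\wedge t_j)$ has $H$-energy $s_j$ and equals $s_j$ on $G_j=\{u_j>t_j\}$. Fix $\varepsilon>0$. For large $j$ it follows that
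$$|G_j|\le(\Theta+\varepsilon)e^{-\alpha s_j},\qquad\nu(G_j)\le Ce^{-\alpha s_j}.$$

Let $D_j\subset D$ be the balls centred at $0$ with volumes $(\Theta+\varepsilon)e^{-\alpha s_j}$ and $(\Theta+\varepsilon)e^{\alpha\varepsilon}$. Let $\psi_j$ be the $n$-capacitary potential of $D_j$ in $D$. Put $v_j=t_j\psi_j+w_j^*$, where $w_j^*$ is the Schwarz symmetrization of $(u_j-t_j)_+$. By (4.5), for large $j$,
$$\|\nabla v_j\|_n^n\le t_j^n(s_j+\varepsilon)^{1-n}+1-t_j^ns_j^{1-n}+Ce^{-\alpha s_j/2}\le1 .$$
Outside $D_j$ we have $|\nabla v_j|\le Ct_j/(s_j|x|)$, so (CC) applies. It gives
$$\int_{G_j}e^{\alpha u_j^{n'}}\le\int_De^{\alpha v_j^{n'}}-|D\setminus D_j|\le e^{h_n}|D|+o(1).$$
Letting $j\to\infty$ and then $\varepsilon\to0$, we get $S\le|\Omega|+e^{h_n}\Theta$. This contradicts Lemma 4.1. ∎

## 5. The Leray potential: proof of Theorem 3

Use the conformal coordinates $t=\log(1/|x|)$ and $\vartheta=x/|x|\in\mathbb S:=\mathbb S^{n-1}$. In this section, gradients and unmarked integrals refer to the cylinder with measure $dt\,d\vartheta$. Thus $dx=e^{-nt}dt\,d\vartheta$ and
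$$L_\lambda(u)=\int\big(|\nabla u|^n-\lambda t^{-n}|u|^n\big).$$

### 5.1. A sharp estimate on spheres

Let $u\ge0$ be Lipschitz, with compact support in the ball $\{t>t_*\}$. Put $U(T)=\langle u(T,\cdot)^n\rangle_{\mathbb S}^{1/n}$. For $h=h(t)>0$ define
$$P_h=|\nabla u|^n-nh^{n-1}u^{n-1}\partial_tu+(n-1)h^nu^n,\qquad\mathcal R(h)=-(h^{n-1})'-(n-1)h^n .$$
Young's inequality gives
$$P_h\ge0,\qquad P_h\ge(1-\varepsilon)|\nabla u|^n-C_\varepsilon h^nu^n. \tag{5.1}$$

Suppose that $h$ is smooth except for a jump at $T$, and that $h\to0$ at infinity. Integration by parts gives
$$\int\big(|\nabla u|^n-\mathcal R(h)u^n\big)=\int P_h+\omega\big[h(T-)^{n-1}-h(T+)^{n-1}\big]U(T)^n .$$
We have $\mathcal R(\gamma/t)=(n-1)\gamma^{n-1}(1-\gamma)t^{-n}$. In particular, $h=a/t$ gives Leray's inequality $L_{a^n}\ge0$ on $B_1$.

*In case (a)*, take $t_*=0$, with $h=\gamma_+/t$ for $t<T$ and $h=\gamma_-/t$ for $t>T$. Then $\mathcal R(h)=\lambda t^{-n}$.

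*In case (b)*, let $t_*>0$. Take $h=a/t$ for $t>T$, and
$$h=\frac at(1+y)^{1/(n-1)},\quad y=\frac2{\log(t/t_*)},\qquad\text{for }t_*<t<T .$$
We have $ty'=-y^2/2$ and $(1+y)^{n'}\le1+n'y+\frac{n'}{2(n-1)}y^2$. Hence
$$\mathcal R(h)=a^{n-1}t^{-n}\Big[(n-1)(1+y)+\frac{y^2}2-(n-1)a(1+y)^{n'}\Big]\ge a^nt^{-n}.$$

In both cases we obtain
$$L_\lambda(u)\ge\int P_h+\omega\,\kappa(T)\,T^{1-n}U(T)^n, \tag{5.2}$$
with equality in case (a). Here
$$\kappa(T)=\kappa:=\gamma_+^{n-1}-\gamma_-^{n-1}<1\ \text{ in (a)},\qquad\kappa(T)=\frac{2a^{n-1}}{\log(T/t_*)}\ \text{ in (b)}.$$

### 5.2. The estimate near the origin

For the upper bounds we may take $\Omega=B_1$ in (a), and $\Omega=B_{1/e}$, $t_*=1$ in (b). At the endpoint exponent the integrand is $\exp(\alpha_nb(t)^{1/(n-1)}u^{n'})$, where
$$b(t)=\kappa\ \text{ in (a)},\qquad b(t)=\frac{2a^{n-1}}{1+\log t}\ \text{ in (b)}.$$
The function $b$ is nonincreasing, $b(T)\le\kappa(T)$, and $b(2)<1$. Fix $\xi>1$ with $\theta_0:=\xi^2b(2)<1$.

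Let $L_\lambda(u)\le1$ and $T\ge T_0$, where $T_0$ is a large integer independent of $u$. Put
$$D=D(T)=1-\omega\kappa(T)T^{1-n}U(T)^n\in[0,1],$$
$$\Sigma=(T,T+1)\times\mathbb S,\qquad\Sigma'=(T-1,T+2)\times\mathbb S,\qquad E=\int_{\Sigma'}|\nabla u|^n .$$
The Poincaré and trace inequalities give $\int_{\Sigma'}|u-U(T)|^n\le CE$. Since $h\le C/T$ on $\Sigma'$, (5.1) and (5.2) give
$$D\ge(1-\varepsilon)E-C_\varepsilon T^{-n}\big(U(T)^n+E\big).$$
For small $\varepsilon$ and large $T_0$, this implies $E\le\xi D+C/(\kappa(T)T)$. Therefore
$$\xi\,b(T)E\le\theta:=\theta_0D+\frac CT\le\frac{1+\theta_0}2. \tag{5.3}$$

Let $f=|u-U(T)|/E^{1/n}$, with $f=0$ if $E=0$. We claim that
$$\int_\Sigma\exp\big(\alpha_n\xi^{-\frac1{n-1}}f^{n'}\big)\le C. \tag{5.4}$$
Indeed, $f$ is bounded in $L^{2n}(\Sigma')$. So $\|(f-l)_+\|_{L^n(\Sigma')}\to0$ as $l\to\infty$, uniformly in $u$ and $T$. Let $\eta(t)\in[0,1]$ be a cutoff supported in $\Sigma'$ and equal to $1$ on $\Sigma$. For a fixed large $l$, the function $\eta(f-l)_+$ has Dirichlet energy at most $(1+\xi)/2$. Now (M) on the rescaled annulus and (1.4) give (5.4).

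By (1.4) and (5.3), on $\Sigma$ we have
$$\alpha_nb(t)^{\frac1{n-1}}u^{n'}\le nT\,Y^{\frac1{n-1}}+\alpha_n\xi^{-\frac1{n-1}}f^{n'},$$
where
$$Y=\frac{b(T)}{\kappa(T)}\cdot\frac{1-D}{1-\theta}\le\frac{b(T)}{\kappa(T)}\Big(1-(1-\theta_0)D+\frac CT\Big).$$
Since $Y^{1/(n-1)}-1\le(Y-1)/(n-1)$, it follows that
$$\int_\Sigma\exp\big(\alpha_nb(t)^{\frac1{n-1}}u^{n'}\big)e^{-nt}\le\begin{cases}Ce^{-cTD(T)}&\text{in case (a)},\\[1mm] Ce^{-n'T/(1+\log T)}&\text{in case (b)}.\end{cases} \tag{5.5}$$
In case (b), these bounds are summable over the integers $T\ge T_0$.

In case (a) we must count the $T$ for which $TD(T)$ is small. Let $p_\pm(t)=\int_{\mathbb S}P_{\gamma_\pm/t}\,d\vartheta$. Equality in (5.2) gives
$$D(T)=1-L_\lambda(u)+\int_0^Tp_++\int_T^\infty p_- .$$
Hence, for $T_1\le t\le T_2$,
$$D(t)\le D(T_1)+D(T_2),\qquad\int_{T_1}^{T_2}(p_++p_-)\le D(T_1)+D(T_2). \tag{5.6}$$

Define $\bar\gamma$ by $2\bar\gamma^{n-1}=\gamma_+^{n-1}+\gamma_-^{n-1}$. Then
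$$P_{\gamma_+/t}+P_{\gamma_-/t}=2P_{\bar\gamma/t}+(n-1)\big(\gamma_+^n+\gamma_-^n-2\bar\gamma^n\big)t^{-n}u^n .$$
The last coefficient is positive by strict convexity. So $p_+(t)+p_-(t)\ge c(1-D(t))/t$.

Let $m\ge1$. Suppose that $4m\le T_1<T_2$ and $T_iD(T_i)\le m$ for $i=1,2$. Then $D(T_1)+D(T_2)\le2m/T_1\le1/2$, and (5.6) gives $\log(T_2/T_1)\le Cm/T_1$. Since $m/T_1\le1/4$, this implies $T_2-T_1\le Cm$.

Thus at most $Cm$ integers $T\ge T_0$ satisfy $TD(T)\le m$. Consequently
$$\sum_{T\ge T_0}e^{-cTD(T)}\le\sum_{m\ge1}Cm\,e^{-c(m-1)}\le C .$$
In both cases, the integral over $\{|x|<r_0\}$ is bounded, where $r_0=e^{-T_0}$.

### 5.3. Away from the origin

Since $b\le1$, it suffices to bound the integral of $e^{\alpha_nu^{n'}}$ over $\Omega\setminus B_{r_0}$.

In case (a), Leray's and Hardy's inequalities give
$$L_\lambda(u)\ge(1-\lambda a^{-n})\int|\nabla u|^n\ge c\int_{B_1}\frac{|u|^n}{(1-|x|)^n}\,dx .$$
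So $A(3B)+K(3B)$ is bounded uniformly over the balls $B=B\big(x,\frac14\min\{1-|x|,r_0\}\big)$ with $r_0\le|x|<1$. Sum Corollary 2.2 over a cover by such balls with bounded overlap.

In case (b), work in the larger ball $B_{e^{-1/2}}$. There, (5.2) with $t_*=1/2$ gives $U(T)^n\le CT^{n-1}\log(2T)L_\lambda(u)$. Hence $\int|u|^ndx\le CL_\lambda(u)$. The potential is bounded near the compact set $\{r_0\le|x|\le1/e\}$, so Corollary 2.2 applies on a finite cover of this set.

This proves both upper bounds.

### 5.4. Sharpness

Fix $t_0>1$ with $\{t\ge t_0\}\subset\Omega$. The test functions below are radial and belong to $W_0^{1,n}(\Omega)$, on which $L_\lambda$ is continuous.

*Case (a).* Let $u=(t/T)^{\gamma_+}$ on $[t_0+1,T]$ and $u=(t/T)^{\gamma_-}$ on $[T,\infty)$. Let $u$ be linear on $[t_0,t_0+1]$ and zero for $t\le t_0$. For $\gamma=\gamma_\pm$ we have $\gamma^n-\lambda=\gamma^{n-1}(n\gamma-n+1)$. Direct integration gives
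$$L_\lambda(u)=\omega\kappa T^{1-n}+O(T^{-n\gamma_+})=\omega\kappa T^{1-n}(1+o(1)).$$
Since $u\ge1$ on $B_{e^{-T}}$, the integral for $u/L_\lambda(u)^{1/n}$ is at least
$$c\exp\Big(T\big[\alpha(\omega\kappa)^{-\frac1{n-1}}-n+o(1)\big]\Big).$$
This is unbounded as $T\to\infty$ if $\alpha>\alpha_n\kappa^{1/(n-1)}$.

*Case (b).* Let $u=t^av(\log t)$, with $v\ge0$ Lipschitz and compactly supported. Then
$$L_{a^n}(u)=\omega\int\big(|av+v'|^n-a^nv^n-na^{n-1}v^{n-1}v'\big)\,ds. \tag{5.7}$$
The integrand is at most $C(v^{n-2}v'^2+|v'|^n)$. For $v=s^{2/n}$, Taylor's formula shows that it equals
$$\tbinom n2a^{n-2}v^{n-2}v'^2+O(1/s)=2a^{n-1}+O(1/s).$$

Put $s_0=\log t_0$ and let $R$ be large. Take $v=(s\wedge R)^{2/n}$ on $[s_0+1,R+1]$. Continue $v$ linearly to zero on $[s_0,s_0+1]$ and on $[R+1,R+1+R^2]$. Then $L_{a^n}(u)=2\omega a^{n-1}R\,(1+o(1))$.

With $T=e^R$, we have $u^n\ge T^{n-1}R^2$ and $1+\log t\le R+2$ for $T<t<T+1$. So the integral for $u/L_{a^n}(u)^{1/n}$ is at least
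$$c\exp\Big(nT\big[\alpha/\alpha_n^*-1+o(1)\big]\Big).$$
This is unbounded if $\alpha>\alpha_n^*$. Theorem 3 is proved. ∎

**Remark.** The ball $B_{1/e}$ in Theorem 3(b) cannot be replaced by $B_1$, whatever positive weight is used. Take $v(s)=\phi(s/R)$ in (5.7), where $\phi$ is a cutoff equal to $1$ near $0$. Then $L_{a^n}(u)\to0$ while $u\to t^a$, so $L_{a^n}$ is not subcritical on $B_1$. For $n=2$ this is noted in [T].

In particular, the remainder estimate stated on the whole disc in [CDZ, Theorem 1.1(i)] cannot hold. Also, Theorem 3(b) and Young's inequality bound $\int_{B_{1/e}}e^{\alpha|u|^p}dx$ for all $\alpha>0$ and $0<p<n'$, which corrects the threshold $p=1$ stated in [CDZ]. None of our proofs uses results from [CDZ] or [T].
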